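\documentclass[runningheads]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\ex}{excess}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\title{Computing the Nucleolus of Valuated Delta-Matroid Games in Strongly Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Nucleolus of Valuated Delta-Matroid Games}
\institute{}
\maketitle

\begin{abstract}
We give a combinatorial, strongly polynomial algorithm for the nucleolus of every cooperative game that satisfies the exchange axiom of valuated delta-matroids. The game is accessed only through a value oracle, and its core may be empty. The class contains weighted matching games, their analogues for weighted linear matroid parity, and all gross substitutes valuations. If the axiom is weakened to its local optimality criterion, the leastcore remains tractable but the nucleolus requires exponentially many queries.
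\end{abstract}

\section{Introduction}\label{sec:intro}

Picture two groups of traders, each paired off as profitably as possible, and move one trader from the first group to the second. The disturbance travels along a single chain of partnerships. After moving at most one more trader, at the far end of that chain, the two groups together earn as much as before. The same thing happens in many economies that have no underlying graph, for instance when workers are substitutes for an employer. This paper shows that this one property suffices for computing a fair division of the profit.

A \emph{cooperative game} consists of a set $N$ of $n$ players and a function $v:2^N\to\Q$ with $v(\varnothing)=0$. We call it a \emph{valuated delta-matroid game}, or briefly an \emph{exchange game}, if for all $S,T\subseteq N$ and every $i$ in the symmetric difference $S\sd T$ there is $j\in S\sd T$, possibly equal to $i$, with
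\begin{equation}\label{eq:EX}
v(S)+v(T)\;\le\; v(S\sd\{i,j\})+v(T\sd\{i,j\}). \tag{EX}
\end{equation}
This is the axiom of Dress and Wenzel~\cite{DW91} in the form due to Takazawa~\cite{Ta14}, which permits $j=i$. It is also called jump M$^\natural$-concavity~\cite{Mu21}.

Fix lower bounds $\ell\in\Q^N$ with $\ell(N)\le v(N)$, where $\ell(S)$ stands for $\sum_{i\in S}\ell_i$. The usual choice is $\ell_i=v(\{i\})$. An \emph{allocation} is a vector $x\ge\ell$ with $x(N)=v(N)$, and it leaves coalition $S$ with $\ex(x,S):=x(S)-v(S)$. The \emph{leastcore} is the set of allocations that are optimal for
\begin{align*}
\max\quad & \varepsilon \tag{$P_1$}\label{eq:P1}\\
\text{s.t.}\quad & \ex(x,S)\ge\varepsilon\qquad\text{for all}\quad S\subseteq N\\
& x(N)=v(N),\quad x\ge\ell .
\end{align*}
Let $\theta(x)$ list the excesses of all coalitions in non-decreasing order. Exactly one allocation maximizes $\theta(x)$ lexicographically. It is Schmeidler's \emph{nucleolus}~\cite{Sc69}, and we denote it by $\eta$. Without lower bounds the same definition gives the \emph{prenucleolus}. Our main result is the following.

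\begin{theorem}\label{th:main}
The nucleolus and the prenucleolus of an exchange game can be computed by a deterministic combinatorial algorithm in strongly polynomial time, given an oracle for $v$.
\end{theorem}

That is, the number of oracle calls and arithmetic operations is polynomial in $n$, and all numbers have polynomial encoding length. The algorithm uses shortest paths and the minimization of bisubmodular functions with small integer values. It uses no linear programming solver. Its scope includes the following games.

\begin{proposition}\label{prop:examples}
After subtracting the constant $v(\varnothing)$, each of the following is an exchange game.
\begin{enumerate}[(a)]
\item \emph{Weighted matching games.} The players are the nodes of an edge-weighted graph $G$, and $v(S)$ is the maximum weight of a matching in $G[S]$.
\item \emph{Weighted linear matroid parity games.} A matrix has one row for each player and a further set $U$ of public rows. Its columns are grouped into weighted pairs, and $v(S)$ is the maximum weight of a set of pairs whose columns, restricted to the rows $S\cup U$, are linearly independent.
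\item \emph{Gross substitutes valuations}, and more generally $v(S)=u(S\sd W)$ for a gross substitutes valuation $u$ and a fixed set $W$.
\end{enumerate}
\end{proposition}

These facts follow from known results, as we explain in Appendix~\ref{app:proofs}. The oracle for (a) is Edmonds' algorithm~\cite{Ed65}. For (b), over $\Q$ or a finite field, it is the algorithm of Iwata and Kobayashi~\cite{IK22}. More examples arise because the axiom survives convolution and transformation by networks~\cite{Mu21}.

The complexity of case (a) was raised by Faigle, Kern, Fekete and Hochst\"attler~\cite{FKFH98} in 1998. K\"onemann, Pashkovich and Toth~\cite{KPT20} settled it twenty years later, using the ellipsoid method and the laminar structure of the faces of the matching polytope. They asked whether a combinatorial algorithm exists, a question that is still recorded as open in~\cite{AC26}. Case (a) of Theorem~\ref{th:main} answers it. The main point of the theorem, however, is that tractability depends on neither the graph nor its polytope. We know of no earlier polynomial-time algorithm for the nucleolus in case (b) or (c).

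The algorithm rests on the fact that all of the lexicographic optimization takes place next to a single coalition. Call $S$ a \emph{neighbour} of $F$ if $1\le|S\sd F|\le2$.

\begin{theorem}\label{th:local}
Let $F$ be a coalition of an exchange game that has minimum excess at every leastcore allocation. Consider the allocations at which no neighbour of $F$ has smaller excess than $F$. Among them, the nucleolus is the only one that lexicographically maximizes the sorted excesses of $F$ and its $\binom{n+1}{2}$ neighbours.
\end{theorem}

Following the universal matchings of~\cite{KPT20}, we call such a coalition \emph{universal}. In Section~\ref{sec:leastcore} we find one by moving the equation $x(N)=v(N)$ into the objective. The multiplier is a fraction with denominator at most $n$, and a price adjustment in the style of the Hungarian method then finishes in $n^3$ steps. In Section~\ref{sec:nucleolus} we prove Theorem~\ref{th:local} and solve the remaining problem by network flows.

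Section~\ref{sec:leastcore} uses only the following consequence of~\eqref{eq:EX}:
\begin{equation}\label{eq:L}
\text{for every $x\in\R^N$, a coalition with no neighbour of smaller excess has minimum excess.}\tag{L}
\end{equation}
Section~\ref{sec:nucleolus} needs more, and Appendix~\ref{app:example} shows that this is unavoidable.

\begin{theorem}\label{th:lower}
For games satisfying~\eqref{eq:L}, a linear description of the leastcore can be computed in strongly polynomial time. When $8$ divides $n$, every deterministic algorithm for their nucleolus makes at least $\binom{n/2}{n/4+1}$ oracle calls in the worst case.
\end{theorem}

\subsection{Related Work}

Combinatorial algorithms for the nucleolus were known for assignment games~\cite{SR94}, for matching games with non-empty core~\cite{BKP12}, and for unit weights~\cite{Ha17}, a case first solved in~\cite{KP03}. Aziz and Cs\'aji~\cite{AC26} recently gave one for the nucleon of matching games, which is a multiplicative variant of the nucleolus. Our treatment of two-variable inequalities with a prescribed total is the same as theirs.

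The best known tractable class in the value oracle model is that of convex games, for which Maggiorano, Sosso and Stauffer~\cite{MSS25} give a combinatorial algorithm. Faigle, Kern and Kuipers~\cite{FKK01} show that a minimum excess oracle yields a leastcore point in the prekernel, which identifies the nucleolus when there is only one such point. K\"onemann and Toth~\cite{KT20} and Ebert and Ellerbrock~\cite{EE26} reduce the nucleolus to minimizing the excess over coalitions outside a linear subspace. Combined with the ellipsoid method, their approach and Lemma~\ref{lem:decomp} below would give a weakly polynomial algorithm for exchange games.

Several of our tools come from discrete convex analysis. Lemma~\ref{lem:decomp} is the analogue of the upper bound lemma for valuated matroids~\cite{Mu03}, and~\eqref{eq:L} is the standard optimality criterion on jump systems~\cite{Mu06}. The descent in Section~\ref{subsec:descent} is modelled on long-step steepest descent for L-convex functions~\cite{FMS15}. Descent with bisubmodular and $k$-submodular subproblems appears in the work of Hirai~\cite{Hi15}.

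\subsection{Leastcore and Core of Exchange Games}

Subtracting $\ell(S)$ from $v(S)$ preserves~\eqref{eq:EX} and~\eqref{eq:L}, and it translates the leastcore and the nucleolus by $-\ell$. From now on we therefore take $\ell=0$ and write $\nu:=v(N)\ge0$. Let $\varepsilon_1$ be the optimal value of~\eqref{eq:P1}. The empty coalition forces $\varepsilon_1\le0$, and the case $\varepsilon_1=0$ is that of a non-empty core. We treat both cases together.

A coalition is \emph{$x$-tight} if it minimizes $\ex(x,\cdot)$. Let $\cP$ be the family of subsets of $N$ of size one or two. For a coalition $F$ and $P\in\cP$, define the \emph{slack}
$$s_F(x,P):=\ex(x,F\sd P)-\ex(x,F).$$
Up to an additive constant, this has the form $\pm x_i$ or $\pm x_i\pm x_j$.

\begin{lemma}\label{lem:decomp}
For any coalitions $F,S$ of an exchange game there are a partition of $F\sd S$ into sets $P_1,\dots,P_k\in\cP$ and a constant $\kappa\ge0$ such that
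$$\ex(x,S)=\ex(x,F)+\sum_{r=1}^k s_F(x,P_r)+\kappa\qquad\text{for all}\quad x\in\R^N.$$
\end{lemma}
\begin{proof}
We use induction on $|F\sd S|$, the case $S=F$ being trivial. By~\eqref{eq:EX} there is $P\in\cP$ with $P\subseteq F\sd S$ and $\kappa':=v(F\sd P)+v(S\sd P)-v(F)-v(S)\ge0$. Since $x(F)+x(S)=x(F\sd P)+x(S\sd P)$, we get
$$\ex(x,S)=\ex(x,S\sd P)+s_F(x,P)+\kappa'.$$
Now apply the induction hypothesis to $F$ and $S\sd P$.
\qed\end{proof}

In particular $F$ is $x$-tight if and only if $s_F(x,P)\ge0$ for all $P\in\cP$, which is~\eqref{eq:L}. The non-negative vectors at which $F$ is tight thus form the polyhedron
$$C_F:=\{x\ge0:\ s_F(x,P)\ge0\ \text{ for all } P\in\cP\}.$$

The lemma also disposes of the prenucleolus. Let $M:=\max\{0,\max_{P\in\cP}v(P)\}$. Taking $F=\varnothing$ and $x=0$ gives $v(S)\le nM$ for all $S$. So every excess is at least $-|v(N)|-nM$ at the equal split, and hence also at the prenucleolus. The prenucleolus is therefore the nucleolus for the bounds $\ell_i=v(\{i\})-|v(N)|-nM$.

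\subsection{Maschler's Scheme}\label{subsec:maschler}

The scheme of Maschler, Peleg and Shapley~\cite{MPS79} repeatedly raises the smallest excess that is not yet fixed. We shall run it on the slacks at a universal coalition $F$. Let $K_1$ be the leastcore and $\cA_1:=\cP$. As long as $\cA_j\neq\varnothing$, put
\begin{equation}\label{eq:scheme}
\begin{aligned}
t_j&:=\max_{x\in K_j}\ \min_{P\in\cA_j}s_F(x,P),\\
K_{j+1}&:=\{x\in K_j:\ s_F(x,P)\ge t_j\ \text{ for all } P\in\cA_j\},\\
\cA_{j+1}&:=\{P\in\cA_j:\ \max_{x\in K_{j+1}}s_F(x,P)>t_j\}.
\end{aligned}
\end{equation}
We have to find $F$ and $K_1$, prove that the scheme ends at $\eta$, and carry out each round in strongly polynomial time.

\section{Leastcore Formulation}\label{sec:leastcore}

Throughout this section we assume only~\eqref{eq:L}.

\subsection{Pricing the Total Payoff}

For $\lambda\in[0,1]$ define the convex piecewise linear functions
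$$g(x):=\max_{S\subseteq N}\big(v(S)-x(S)\big),\qquad h_\lambda(x):=g(x)+\lambda\,x(N).$$
On the non-negative orthant $h_\lambda$ is non-negative, so it attains its minimum there. Let $X_\lambda$ be the set of these minimizers, and put $D(\lambda):=\min_{x\ge0}h_\lambda(x)-\lambda\nu$. Let $\Lambda$ be the set of fractions in $[0,1]$ with denominator at most $n$.

\begin{lemma}\label{lem:multiplier}
If $\lambda$ maximizes $D$ over $\Lambda$, then the leastcore equals $\{x\in X_\lambda: x(N)=\nu\}$.
\end{lemma}
\begin{proof}
The leastcore consists of the allocations with $g(x)=-\varepsilon_1$. Hence $D(\lambda)\le-\varepsilon_1$ for every $\lambda$, and the claimed description holds whenever $D(\lambda)=-\varepsilon_1$. It suffices to find one $\lambda\in\Lambda$ with this equality.

For $s\ge0$ let $G(s):=\min\{g(x):x\ge0,\ x(N)=s\}$. This function is convex and piecewise linear. Raising a coordinate of $x$ by $\delta$ lowers $g$ by an amount between $0$ and $\delta$, so the slopes of $G$ lie in $[-1,0]$. Let $-\lambda$ be the slope just to the right of $\nu$. Then $G(s)+\lambda s$ is minimized at all points of an interval $[\nu,\nu']$ with $\nu'>\nu$, and so $D(\lambda)=G(\nu)=-\varepsilon_1$.

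To see that $\lambda\in\Lambda$, take $x,x'\in X_\lambda$ with totals $\nu$ and $\nu'$, and let $F$ be tight at their midpoint. As $g$ is affine between $x$ and $x'$, the coalition $F$ is tight at both. The function $h_\lambda$ is affine on $C_F$, so $X_\lambda\cap C_F$ is a face of $C_F$. This face is pointed and the total payoff is not constant on it. It therefore has an edge, possibly unbounded, whose direction $d$ satisfies $d(N)\ne0$.

The line spanned by $d$ is the solution set of equations of the forms $d_i=0$ and $d_i=\pm d_j$. The vector $\sign(d)$ solves them too, so we may assume $d\in\{0,\pm1\}^N$. Since $h_\lambda$ is constant along the edge, $\lambda=d(F)/d(N)\in\Lambda$.
\qed\end{proof}

\subsection{Slopes Along Sign Vectors}

Fix $\lambda=p/q\in\Lambda$ with $1\le q\le n$, and write $h:=h_\lambda$. For $u\in\R^N$ define
$$\psi_F(u):=\lambda\,u(N)-u(F),\qquad \varphi_x(u):=\max\{\psi_F(u): F\text{ is $x$-tight}\}.$$
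A coalition attaining this maximum is \emph{$(x,u)$-tight}. The function $\varphi_x$ is the directional derivative of $h$ at $x$. So for all $u$, and all sufficiently small $\delta>0$,
\begin{equation}\label{eq:derivative}
h(x+u)\ge h(x)+\varphi_x(u),\qquad h(x+\delta u)=h(x)+\delta\varphi_x(u).
\end{equation}

A \emph{sign vector} is an element $d$ of $\{0,\pm1\}^N$. For such a vector, $\psi_F(d)$ and $\varphi_x(d)$ are multiples of $1/q$ in $[-n,n]$. Write $d\preceq d'$ if $d_i\in\{0,d'_i\}$ for all $i$. Cutting $u\in\R^N$ at the levels $|u_i|$ expresses it as a positive combination of a chain $d^1\preceq\dots\preceq d^k=\sign(u)$.

Put $d\sqcup d':=\sign(d+d')$, and let $d\sqcap d'$ agree with $d$ where $d_i=d'_i$ and vanish elsewhere. A function $f$ on sign vectors is \emph{bisubmodular} if $f(d)+f(d')\ge f(d\sqcap d')+f(d\sqcup d')$ for all $d,d'$.

\begin{lemma}\label{lem:slopes}
Let $x,u\in\R^N$.
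\begin{enumerate}[(i)]
\item An $x$-tight coalition $F$ is $(x,u)$-tight if and only if no $P\in\cP$ has $s_F(x,P)=0$ and $u(F\sd P)<u(F)$.
\item If $u=\sum_r\mu_rd^r$ with $\mu_r>0$ and sign vectors $d^1\preceq\dots\preceq d^k$, then $\varphi_x(u)=\sum_r\mu_r\varphi_x(d^r)$.
\item The restriction of $\varphi_x$ to sign vectors is bisubmodular.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The condition is clearly necessary. If it holds, then all slacks $s_F(x+\delta u,P)$ are non-negative for small $\delta>0$. By~\eqref{eq:L} the coalition $F$ is tight at $x+\delta u$, so it minimizes $u(F)$ among the $x$-tight coalitions.

(ii) Let $F$ be $(x,u)$-tight. It suffices to show that $F$ is $(x,d^r)$-tight for every $r$. If not, (i) gives $P$ with $s_F(x,P)=0$ and $d^r(F\sd P)-d^r(F)<0$. This difference is a sum of at most two terms $\pm d^r_i$. So one term equals $-1$ and none is positive. If $d^r$ is replaced by an earlier vector of the chain, still no term is positive. If it is replaced by a later one, the term $-1$ remains. In both cases the difference is at most $0$. Hence $u(F\sd P)<u(F)$, contradicting (i).

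(iii) We have $d+d'=(d\sqcap d')+(d\sqcup d')$ and $d\sqcap d'\preceq d\sqcup d'$. By (ii) and subadditivity,
$$\varphi_x(d\sqcap d')+\varphi_x(d\sqcup d')=\varphi_x(d+d')\le\varphi_x(d)+\varphi_x(d').$$
This is the required inequality.
\qed\end{proof}

Suppose that we know one $x$-tight coalition and that $u$ is integral. By (i), at most $\|u\|_1$ moves to a neighbour lead to an $(x,u)$-tight coalition, and this evaluates $\varphi_x(u)$.

We use the following result of Fujishige and Iwata~\cite{FI06}. An integer-valued bisubmodular function whose absolute value is at most $B$ can be minimized by a combinatorial algorithm, with a number of evaluations and operations polynomial in $n$ and $\log B$. In our calls $B$ is polynomial in $n$.

A sign vector $d$ is \emph{feasible at $x\ge0$} if $d_i\ge0$ whenever $x_i=0$. A separable function $\sum_if_i(d_i)$ is bisubmodular if $f_i(1)+f_i(-1)\ge2f_i(0)$ for all $i$. This covers linear functions, the function $|\supp(d)|$, and the number of indices with $x_i=0$ and $d_i=-1$. Adding $2B+1$ times the last of these restricts a minimization to feasible vectors.

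\subsection{Adjusting the Payoffs}\label{subsec:descent}

Start with $F=\varnothing$ and $x_i=M$ for all $i$, so that $x\in C_F$. Then repeat the following steps.
\begin{enumerate}
\item Among the sign vectors feasible at $x$, find a minimizer $d$ of $\varphi_x$ with smallest support. This is done by minimizing $(n+1)q\,\varphi_x(d)+|\supp(d)|$. If $d=0$, stop.
\item Replace $F$ by an $(x,d)$-tight coalition.
\item Let $\alpha$ be the largest number with $x+\alpha d\in C_F$, and replace $x$ by $x+\alpha d$.
\end{enumerate}
Step 3 is a ratio test over $O(n^2)$ inequalities. Feasibility of $d$ and Lemma~\ref{lem:slopes}(i) give $\alpha>0$. Also $\alpha$ is finite, because on $C_F$ the function $h$ is non-negative and falls at a constant rate along $d$.

\begin{lemma}\label{lem:descent}
The procedure stops after at most $n^3$ iterations, at a point of $X_\lambda$.
\end{lemma}
\begin{proof}
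Consider an iteration that moves from $x$ to $x'=x+\alpha d$, and put $\mu:=\varphi_x(d)<0$. Then $h(x')=h(x)+\alpha\mu$. Let $d'$ be feasible at $x'$. We claim that
\begin{equation}\label{eq:progress}
\varphi_{x'}(d')\ge\mu,\quad\text{and equality implies}\quad |\supp(d')|>|\supp(d)|.
\end{equation}

Let $a:=d\sqcap d'$. Obtain $b$ from $d$ by setting to zero the coordinates where $d'_i=-d_i$. Let $c$ agree with $d$ on $\supp(d)$ and with $d'$ elsewhere. Checking each coordinate gives
$$a\preceq b\preceq d\preceq c,\qquad d'=a+b+c-2d.$$
All of $a,b,c$ are feasible at $x$, since $x$ and $x'$ agree outside $\supp(d)$. For small $\delta>0$ we have
$$x'+\delta d'=x+\delta a+\delta b+(\alpha-2\delta)d+\delta c.$$
By~\eqref{eq:derivative} and Lemma~\ref{lem:slopes}(ii),
$$h(x')+\delta\varphi_{x'}(d')\;\ge\;h(x)+(\alpha-2\delta)\mu+\delta\big(\varphi_x(a)+\varphi_x(b)+\varphi_x(c)\big).$$
Therefore $\varphi_{x'}(d')\ge\varphi_x(a)+\varphi_x(b)+\varphi_x(c)-2\mu\ge\mu$.

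If equality holds then $\varphi_x(a)=\mu$. As $d$ has smallest support, $a=d$, which means $d\preceq d'$. It remains to exclude $d'=d$. By the choice of $\alpha$, either $d$ is infeasible at $x'$, or some $P$ has $s_F(x',P)=0$ and $d(F\sd P)<d(F)$. In the second case $\varphi_{x'}(d)\ge\psi_{F\sd P}(d)>\mu$. This proves~\eqref{eq:progress}.

There are at most $qn\le n^2$ possible values of $\mu$, and by~\eqref{eq:progress} each is used in at most $n$ iterations. At termination $\varphi_x(d)\ge0$ for all feasible $d$. For any $y\ge0$, the vector $y-x$ is a positive combination of a chain of feasible sign vectors. So $h(y)\ge h(x)$ by~\eqref{eq:derivative} and Lemma~\ref{lem:slopes}(ii).
\qed\end{proof}

Each step length is a coordinate of $x$, a slack, or half a slack. An iteration thus adds to the encoding length of $x$ only a polynomial in $n$ and the length of the oracle values.

\subsection{Universal Coalitions}

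\begin{lemma}\label{lem:universal}
In strongly polynomial time we can find a coalition that is tight at every point of $X_\lambda$.
\end{lemma}
\begin{proof}
Let $x$ and $F$ be the output of the procedure above. Let $Z$ be the set of sign vectors $d$ that are feasible at $x$ and have $\varphi_x(d)=0$. Every $x$-tight $F$ has $\psi_F\le0$ on $Z$. We maintain a list of vectors from $Z$, initially empty, on which $\psi_F$ vanishes.

Minimize $(n+1)q^2\varphi_x(d)+q\,\psi_F(d)$ over feasible $d$. This function is positive outside $Z$. So we either learn that $\psi_F$ vanishes on $Z$, or find $d\in Z$ with $\psi_F(d)<0$. In the second case $d$ is not in the span of the list. Append it, let $u$ be the sum of the list, and replace $F$ by an $(x,u)$-tight coalition. Since $x$ is a minimizer and $x+\delta u\ge0$ for small $\delta>0$, we have $\psi_F(u)=\varphi_x(u)\ge0$. Every vector of the list contributes at most $0$ to $\psi_F(u)$, so $\psi_F$ again vanishes on the list. After at most $n$ such steps, $\psi_F$ vanishes on $Z$.

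Now let $y\in X_\lambda$, and write $y-x=\sum_r\mu_rd^r$ for a chain of feasible sign vectors and $\mu_r>0$. Then $0=h(y)-h(x)\ge\sum_r\mu_r\varphi_x(d^r)$, and no term is negative. So every $d^r$ lies in $Z$, and $\psi_F(y-x)=0$. Hence $v(F)+\psi_F(y)=h(x)=h(y)$, which says that $F$ is $y$-tight.
\qed\end{proof}

\subsection{Description of Leastcore}

A \emph{pair system} is a system of inequalities of the forms $\pm x_i\ge\beta$ and $\pm x_i\pm x_j\ge\beta$ that includes the bounds $0\le x_i\le\nu$. The next lemma is standard (compare~\cite{HMNT93,AC26}), and we prove it in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:flow}
Given a pair system with $m$ inequalities and an integral vector $c$, shortest path computations decide feasibility, find the minimum of $c^Tx$, and produce a pair system for the set of minimizers. The number of steps is polynomial in $m$ and $\|c\|_1$. The right-hand sides are only added, multiplied by constants, and compared.
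\end{lemma}

\begin{theorem}\label{th:leastcore}
For a game satisfying~\eqref{eq:L}, we can compute in strongly polynomial time a universal coalition $F$ and a pair system whose solutions with $x(N)=\nu$ form the leastcore.
\end{theorem}
\begin{proof}
Evaluate $D$ at the $O(n^2)$ points of $\Lambda$ by Lemma~\ref{lem:descent}, and let $\lambda=p/q$ be a maximizer. By Lemma~\ref{lem:multiplier} the leastcore lies in $X_\lambda$, so the coalition $F$ from Lemma~\ref{lem:universal} is universal.

The polytope $R:=\{x\in C_F: x_i\le\nu\text{ for all }i\}$ is given by a pair system and contains the leastcore. On $R$ we have $h_\lambda=v(F)+\psi_F$, so the minimizers of $q\,\psi_F$ over $R$ form the set $R\cap X_\lambda$. The coefficients of $q\,\psi_F$ are integers of absolute value at most $n$. Lemma~\ref{lem:flow} gives a pair system for $R\cap X_\lambda$, and Lemma~\ref{lem:multiplier} shows that it is the one required.
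\qed\end{proof}

\section{Computing the Nucleolus}\label{sec:nucleolus}

We now assume~\eqref{eq:EX}. The next lemma shows that the slacks at one coalition distinguish the nucleolus from every other leastcore allocation.

\begin{lemma}\label{lem:key}
Let $y\ne\eta$ be a leastcore allocation, and let $F$ be tight at both $y$ and $\eta$. Then the family $\cP':=\{P\in\cP: s_F(y,P)\ne s_F(\eta,P)\}$ is non-empty, and
$$\min_{P\in\cP'}s_F(y,P)<\min_{P\in\cP'}s_F(\eta,P).$$
\end{lemma}
\begin{proof}
The family $\cP'$ contains $\{i\}$ whenever $y_i\ne\eta_i$. Let $\beta$ be the right-hand minimum, attained at $P_0$, and suppose that the inequality fails. Consider the allocation $z:=(y+\eta)/2$. We have $\ex(z,F)=\ex(\eta,F)=\varepsilon_1$, and all slacks at $z$ are non-negative. For $P\in\cP'$, the slack $s_F(z,P)$ is the average of two different numbers that are at least $\beta$. So it exceeds $\beta$.

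Let $S$ be any coalition whose excesses at $z$ and $\eta$ differ. In the decomposition of Lemma~\ref{lem:decomp}, one of the sets $P_r$ must lie in $\cP'$. Hence $\ex(z,S)>\varepsilon_1+\beta$. One such coalition is $F\sd P_0$, and its excess at $\eta$ is $\varepsilon_1+\beta$.

Deleting common entries from two sorted lists does not change their lexicographic order. Delete from $\theta(z)$ and $\theta(\eta)$ the coalitions with equal excess at $z$ and $\eta$. The smallest remaining entry is larger for $z$ than for $\eta$, which contradicts the definition of $\eta$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{th:local}]
The allocations under consideration are those in $C_F$. At each of them $\ex(x,F)$ is the smallest of all excesses. As $F$ is universal, maximizing this first entry leaves exactly the leastcore. There the neighbours have excesses $\varepsilon_1+s_F(x,P)$, and by Lemma~\ref{lem:key} their sorted list is lexicographically larger at $\eta$ than anywhere else.
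\qed\end{proof}

\begin{lemma}\label{lem:scheme}
Let $K_1$ be a polytope in the leastcore that contains $\eta$, and let $F$ be tight throughout $K_1$. Then the scheme~\eqref{eq:scheme} stops after at most $|\cP|$ rounds, and $s_F(\eta,P)=t_j$ for all $P\in\cA_j\setminus\cA_{j+1}$.
\end{lemma}
\begin{proof}
If $\cA_{j+1}=\cA_j$, then for each $P\in\cA_j$ some point of $K_{j+1}$ has $s_F(x,P)>t_j$. The average of these points contradicts the definition of $t_j$. So every round removes a set, and the slack of that set equals $t_j$ throughout $K_{j+1}$.

It remains to show that $\eta\in K_j$ implies $\eta\in K_{j+1}$. Suppose not, and take $y\in K_{j+1}$. Slacks outside $\cA_j$ are constant on $K_j$, so $\cP'\subseteq\cA_j$. All slacks in $\cA_j$ are at least $t_j$ at $y$, while one of them is below $t_j$ at $\eta$ and hence belongs to $\cP'$. This contradicts Lemma~\ref{lem:key}.
\qed\end{proof}

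\begin{lemma}\label{lem:round}
Let $K\neq\varnothing$ be the set of solutions with $x(N)=\nu$ of a given pair system, and let $\varnothing\ne\cA\subseteq\cP$. Then $t^*:=\max_{x\in K}\min_{P\in\cA}s_F(x,P)$ can be computed in strongly polynomial time.
\end{lemma}
\begin{proof}
Given $t$, add the inequalities $s_F(x,P)\ge t$ for $P\in\cA$ to the system. By convexity, $t\le t^*$ if and only if the new pair system is feasible and $\nu$ lies between the minimum and the maximum of $x(N)$ over it. Lemma~\ref{lem:flow} tests this, and each comparison in the test asks for the sign of an affine function of $t$.

We apply Megiddo's parametric search~\cite{Me79}. Run the test symbolically at a point just to the right of the unknown $t^*$. When the sign of a non-constant function is needed, run the test numerically at its root. This tells us whether the root is at most $t^*$, and so determines the sign. The symbolic run ends in rejection. If $t^*$ were not among the roots, the run at $t^*$ would follow the same path and reject too. Hence $t^*$ is the largest root that passed the test.
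\qed\end{proof}

\begin{proof}[of Theorem~\ref{th:main}]
Compute $F$ and the leastcore $K_1$ by Theorem~\ref{th:leastcore}, and run~\eqref{eq:scheme}. Every $K_j$ is described by the equation $x(N)=\nu$ and a pair system of polynomial size. Lemma~\ref{lem:round} computes $t_j$, and applied to the families $\{P\}$ it computes $\cA_{j+1}$. By Lemma~\ref{lem:scheme} we learn every slack $s_F(\eta,\{i\})$, and thus every $\eta_i$.

Finally we bound the size of the numbers passed between rounds. Each $t_j$ is a slack of $\eta$, so it suffices to bound $\eta$. Consider the equations $x(N)=\nu$, $x_i=0$ and $\ex(x,S)=\ex(x,T)$ that hold at $\eta$. They have no other solution. Otherwise we could move slightly both ways along a line of solutions without changing the order of the excesses, and one of the two moves would improve $\theta$. By Cramer's rule, $\eta$ has polynomial encoding length.
\qed\end{proof}

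The same local structure handles matching markets with exponentially many players. This is the only place where we use the ellipsoid method.

\begin{corollary}\label{cor:types}
Suppose that the players of a matching game fall into $k$ types, that the weight of a pair depends only on the two types, and that the number of players of each type is given in binary. The nucleolus payoff of each type can be computed in polynomial time.
\end{corollary}
\begin{proof}
Being unique, $\eta$ is constant on each type. The leastcore allocations with this property form a polytope $K_1$ in $k$ variables. Coalition values and tight coalitions, represented by their type counts, are found by maximum weight $b$-matching, which takes polynomial time for binary $b$~\cite{Sch03}. The ellipsoid method therefore finds $\varepsilon_1$ and a relative interior point of $K_1$~\cite{GLS88}. A coalition $F$ that is tight there is tight throughout $K_1$, so Lemma~\ref{lem:scheme} applies.

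On $K_1$ there are only $O(k^2)$ distinct slack functions. The scheme thus consists of polynomially many linear programs with a separation oracle. The numbers $t_j$ have polynomial size by the argument above, applied in $k$ variables.
\qed\end{proof}

\paragraph{Open Questions}
Our results do not cover $b$-matching games, in which one player may have several partners. These games violate~\eqref{eq:EX} in general. Recognizing their nucleolus is NP-hard for $b=3$~\cite{KTZ24}, and for $b\le2$ the separation problem is equivalent to finding a shortest non-zero cycle~\cite{EE26}.

We have not tried to optimize the running time, and its degree is large. It would be useful to know how few oracle calls are needed, and whether bisubmodular minimization can be replaced by augmenting paths.

\appendix
\section*{Appendix}

\section{Omitted Proofs}\label{app:proofs}

\begin{proof}[of Proposition~\ref{prop:examples}]
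We begin with (b), where we may scale the weights to integers. Let the pairs of columns be $(a_e,b_e)$, with weights $w_e$. With indeterminates $t$ and $y_e$, form the skew-symmetric matrix
$$A:=\sum_e y_e\,t^{w_e}\big(a_eb_e^T-b_ea_e^T\big).$$
For a set $F$ of rows let $\omega(F)$ be the degree in $t$ of $\Pf A[F]$. Here $\omega(\varnothing)=0$, and $\omega(F)=-\infty$ if the Pfaffian vanishes. The Pfaffian has one monomial $\prod_{e\in X}y_et^{w_e}$ for each set $X$ of pairs whose columns form a non-singular square matrix on the rows $F$. So the largest weight of a set of pairs that is independent on the rows $S$ is $\bar\omega(S):=\max_{F\subseteq S}\omega(F)$. Dress and Wenzel~\cite{DW91} show that the degrees of the principal Pfaffians satisfy~\eqref{eq:EX} for any two sets on which they are finite.

To pass from $\omega$ to $\bar\omega$, take sets $S,T$ of rows and, by symmetry, $i\in S\setminus T$. Let $F\subseteq S$ and $F'\subseteq T$ attain the two maxima. If $i\notin F$ then $j=i$ works. Otherwise $i\in F\sd F'$, and there is $Q=\{i,j\}\subseteq F\sd F'$ with $\omega(F)+\omega(F')\le\omega(F\sd Q)+\omega(F'\sd Q)$. Put $P:=Q\cap(S\sd T)$, which contains $i$. An element of $Q\setminus P$ lies in both $S\sd P$ and $T\sd P$. On $P$, the set $F$ agrees with $S$ and $F'$ agrees with $T$. Hence $F\sd Q\subseteq S\sd P$ and $F'\sd Q\subseteq T\sd P$, and $\bar\omega$ satisfies~\eqref{eq:EX}. So does $v(S)=\bar\omega(S\cup U)$.

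Case (a) is the instance of (b) with $U=\varnothing$ in which each edge contributes the unit vectors of its two ends.

For (c), Fujishige and Yang~\cite{FY03} show that gross substitutes valuations are M$^\natural$-concave. This means that for $i\in S\setminus T$ the inequality~\eqref{eq:EX} holds with $j=i$ or with some $j\in T\setminus S$. Replacing $S$ and $T$ by $S\sd W$ and $T\sd W$ does not affect~\eqref{eq:EX}.
\qed\end{proof}

\begin{proof}[of Lemma~\ref{lem:flow}]
Introduce potentials $\pi(+i)$ and $\pi(-i)$ for every player $i$. For signs $\sigma,\tau$, replace $\sigma x_i+\tau x_j\ge\beta$ by the two constraints
$$\pi(\sigma i)-\pi(-\tau j)\ge\beta,\qquad \pi(\tau j)-\pi(-\sigma i)\ge\beta,$$
and replace $\sigma x_i\ge\beta$ by $\pi(\sigma i)-\pi(-\sigma i)\ge2\beta$. Take $\sum_ic_i(\pi(+i)-\pi(-i))$ as the objective. The maps $\pi(\pm i):=\pm x_i$ and $x_i:=(\pi(+i)-\pi(-i))/2$ preserve feasibility, and under both the objective equals $2c^Tx$.

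Feasibility of these difference constraints is a negative cycle test. If they are feasible, the objective is bounded because $x$ is. The dual program is then a feasible uncapacitated transshipment problem with supplies $\pm c_i$. Successive shortest paths solve it in at most $\|c\|_1$ augmentations. The flow stays integral and depends on the right-hand sides only through comparisons.

By complementary slackness, a feasible $x$ is optimal if and only if it satisfies with equality every inequality that has an arc with positive flow. Adding the reverses of these inequalities gives the required pair system.
\qed\end{proof}

\section{Example of a Game Without the Exchange Property}\label{app:example}

The first statement of Theorem~\ref{th:lower} is part of Theorem~\ref{th:leastcore}. For the second, we hide one coalition that moves the nucleolus while preserving~\eqref{eq:L}.

Let $n=4k$ with $k$ even, and split $N$ into halves $A$ and $B$. For a subset $S$ of either half put
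$$u(S):=-\big||S|-k\big|-\begin{cases}2,&\text{if $|S|$ is odd},\\0,&\text{otherwise.}\end{cases}$$
For $H\subseteq A$ with $|H|=k+1$, let $u_H$ agree with $u$ except that $u_H(H):=-1$. Define
$$v(S):=2k+u(S\cap A)+u(S\cap B),\qquad v_H(S):=2k+u_H(S\cap A)+u(S\cap B).$$
In all of these games $\varnothing$ and $N$ have value $0$, and every single player has value $-1$. We use the usual bounds $\ell_i=-1$.

\paragraph{The games satisfy~\eqref{eq:L}.}
It suffices to check each half separately. The function $u$ satisfies~\eqref{eq:EX}. Indeed, two sets that are not nested can swap elements without changing their sizes. Nested sets that differ in one element are simply interchanged. Otherwise we move two elements from the larger set to the smaller one, which preserves parities, and use the concavity of $-|s-k|$ in $s$. So $u$ satisfies~\eqref{eq:L}.

Now fix $x\in\R^A$, and put $f(T):=u(T)-x(T)$ and $f_H(T):=u_H(T)-x(T)$. We have $f_H(T)\le k-|T|-x(T)$, with equality when $|T\sd H|\le1$. Suppose that $H$ is at least as good for $f_H$ as every set $H\sd\{i\}$. Then $\gamma_i:=f_H(H)-f_H(H\sd\{i\})\ge0$, and
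\begin{equation}\label{eq:hidden}
f_H(T)\le f_H(H)-\sum_{i\in T\sd H}\gamma_i\qquad\text{for all}\quad T\subseteq A.
\end{equation}
Thus if $H$ is a local maximizer of $f_H$, it is a global one.

Any other local maximizer $S$ of $f_H$ is a local, and hence a global, maximizer of $f$. It could fail to maximize $f_H$ only if $f_H(H)>f(S)$. In that case $H$ is not a neighbour of $S$, and all $\gamma_i$ are positive. Then~\eqref{eq:hidden} gives $f(S)<f(H\sd\{i\})$ for $i\in S\sd H$, a contradiction.

\paragraph{Their nucleoli differ.}
For a coalition $S$ let $a:=|S\cap A|-k$ and $b:=|S\cap B|-k$. At any allocation, the coalitions with $a=b=0$ have average excess $-2k$. At $x=0$ no excess is smaller than this. So on the leastcore all these coalitions receive $0$. This forces $x$ to equal some $\alpha$ on $A$ and $-\alpha$ on $B$. For such $x$,
$$\ex(x,S)+2k=|a|+|b|+\alpha(a-b)+\text{(parity penalties of $S$)}.$$
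The game $v$ is symmetric in $A$ and $B$, so its nucleolus has $\alpha=0$.

In $v_H$, only the coalitions with $a\ne b$ have an excess that depends on $\alpha$. At $\alpha=1/3$ the right-hand side is at least $4/3$ for all of them. It equals $1+\alpha$ when $S\cap A=H$ and $b=0$, and it equals $2-2\alpha$ when $(a,b)=(-2,0)$. For every other $\alpha$, one of these two numbers is below $4/3$. So the nucleolus of $v_H$ has $\alpha=1/3$.

The games $v$ and $v_H$ differ only on coalitions with $S\cap A=H$. A correct algorithm run on $v$ must therefore query such a coalition for each of the $\binom{2k}{k+1}$ choices of $H$. This completes the proof of Theorem~\ref{th:lower}.

\end{document}
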